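\documentclass[12pt]{amsart}
\calclayout
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aug}{\mathcal{A}ug}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lev}{lev}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{A short proof of the invariance of augmentation categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu defined the augmentation category of a Legendrian submanifold of a contactization \(M\times\R\) by localising a directed category of parallel copies, and showed that it is a Legendrian isotopy invariant. We give a simpler proof of this theorem. The morphisms to be inverted are replaced by a larger class that is preserved for formal reasons, so that they never have to be followed through an isotopy.
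\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bourgeois and Chantraine \cite{BC} organised the augmentations of the Chekanov-Eliashberg DGA of a Legendrian into a non-unital \(A_\infty\)-category. Its unital counterpart \(\Aug_+\) is due to Ng-Rutherford-Shende-Sivek-Zaslow \cite{NRSSZ} for links in \(\R^3\), and to Liu \cite{Liu1} for a closed Legendrian \(\Lambda\) in the contactization \(V=M\times\R\) of an exact symplectic manifold with finite geometry at infinity. Liu chooses parallel copies \(\Lambda^1,\Lambda^2,\dots\) at increasing heights, forms a directed category \(\cO\) whose objects are augmentations of the copies, and inverts a set \(W\) of continuation classes going from each copy to the next. The method goes back to Abouzaid-Seidel (see \cite{GPS}), and \cite{Liu1} records that Chantraine had sketched a similar construction.

We give a new proof of the main theorem of \cite{Liu1}, under the standing hypotheses made there: the ground field has characteristic 2, and the Maslov class vanishes, so that all categories are \(\Z\)-graded. The precise statement is Theorem \ref{main}.

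\begin{thm}[{\cite[Theorem 3.15]{Liu1}}]
The \(A_\infty\)-equivalence class of \(\Aug_+(V,\Lambda)\) depends only on the Legendrian isotopy class of \(\Lambda\). In particular, it depends neither on the parallel copies nor on the almost complex structure.
\end{thm}

An isotopy gives a functor between the directed categories, and the difficulty is to know what this functor does to \(W\). In \cite{Liu1}, the functor is extracted from the bifurcation analysis of the DGA. To see that it preserves \(W\), a product is built on the cohomology of a 2-copy from two specially scaled 3-copies. The two resulting products are identified, and the continuation class is shown to be a two-sided unit. Handle slides, births and deaths are then considered in turn.

We avoid these steps. Call a class \emph{stable} if composition with it is bijective on morphisms into all higher copies. Equivalences preserve stability, and inverting all stable classes gives the same category as inverting any sufficiently large set of them. So it is enough to show that the continuation classes are stable, which is a statement about a single Legendrian. For this we also allow morphisms between augmentations of the same copy. One disk count, made in a position of our choosing, produces a stable class \(g\) through which a given continuation class factors as \(g\cdot x\). The coefficients of the shortest Reeb chords then show that \(x\) is invertible.

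We use two published results on holomorphic disks, both about finite links. One is the invariance of the DGA, in its cobordism form \cite{Ekh,EHK,DR1} rather than the bifurcation form used in \cite{Liu1}. The other is the description of the disks on a 2-copy \cite{EESa}, on which the definition of \(\Aug_+\) already rests.

Several ingredients have appeared before. The disk count is that of \cite[Lemma 2.11]{Liu1}, and the computation of morphisms in the localisation follows \cite{GPS,Liu1}. Cobordism functors for \(\Aug_+\) in \(\R^3\) were studied by Pan \cite{Pan}. Our morphisms within one copy are those of \cite{BC} with units adjoined; compare the short resolution in \cite[Section 3]{CDG}. The isomorphisms of Lemma \ref{triangular} are the dilated homotopies of Gao-Liu \cite{GL}, and its triangularity argument appears there and, for \(\R^3\), goes back to \cite{NRSS}. For \(1\)-jet spaces, Liu \cite{Liu2} has recently placed \(\Aug_+\) inside a partially wrapped contact Fukaya category, again defined by localisation; we do not use that work. The contribution here is the factorisation argument, and its use to remove the comparison of continuation classes.

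Section \ref{background} states the results we quote and fixes the algebraic notation. Section \ref{invariance} recalls the definition of \(\Aug_+\) and proves the theorem.

\section{Background}\label{background}

Fix a field \(k\) of characteristic 2, and give \(V=M\times\R\) the contact form \(dz-\lambda\), where \(\lambda\) is the Liouville form of \(M\). Legendrians are closed, possibly disconnected, and have vanishing Maslov class. They carry grading data and a basepoint on each component, and isotopies transport these. Almost complex structures are standard at infinity, as required for compactness in \cite{EES}.

\subsection{Legendrian contact homology}

Let \(L\) be a chord generic Legendrian with components \(L_a\), and let \(J\) be a regular cylindrical almost complex structure on \(\R\times V\). We write the Chekanov-Eliashberg DGA \(\cA(L)\) of \cite{EES} as a path algebra over \(k\). It has a basis of \emph{words}
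\[
\gamma_0q_1\gamma_1\cdots q_m\gamma_m,\qquad m\geq0,
\]
where each Reeb chord \(q_s\) starts on the component on which the previous one ends, and each \(\gamma_s\) lies in the fundamental group of the component where it stands. The product is concatenation when the ends match, and zero otherwise. The words with \(m=0\) span a subalgebra \(R\), on which \(\partial\) vanishes. The differential \(\partial q\) counts rigid disks with positive puncture at \(q\), with the boundary read from the initial point of \(q\) to its final point. Up to the direction of reading, this is the differential of \cite{Liu1}. Moving a basepoint, or a path joining a chord endpoint to a basepoint, changes \(\cA(L)\) by an isomorphism \(q\mapsto\gamma q\gamma'\).

By Stokes' theorem, the chords in any word of \(\partial q\) have total length less than the length of \(q\). The DGA of a union of components of \(L\) is the quotient of \(\cA(L)\) by the words that meet the other components.

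Morphisms of DGAs are required to be the identity on \(R\), so they preserve the components on which a word starts and ends. A \emph{homotopy} from \(\Phi\) to \(\Psi\) is a linear map \(K\) of degree \(1\), vanishing on \(R\), such that
\begin{equation}\label{homotopy}
K(uv)=\Phi(u)K(v)+K(u)\Psi(v),\qquad \Phi+\Psi=\partial K+K\partial.
\end{equation}
Morphisms joined by a finite chain of homotopies are \emph{homotopic}.

Given a Legendrian isotopy from \(L_-\) to \(L_+\), choose a compactly supported contact Hamiltonian \(H_s\) generating it, and a cutoff \(\chi(t)\) equal to \(0\) for \(t\ll0\) and to \(1\) for \(t\gg0\). The time-one flow of \(\chi(t)e^tH_s\) takes \(\R\times L_-\) to an exact Lagrangian cobordism from \(L_-\) to \(L_+\), called a \emph{trace} of the isotopy. The choices of \(H\) and \(\chi\) form convex sets, so the trace is unique up to compactly supported Hamiltonian isotopy.

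\begin{thm}[{\cite{Ekh}, \cite[Section 3]{EHK}, \cite[Section 3]{DR1}}]\label{cobordism}
Let \(L_\pm\) be chord generic, with regular almost complex structures \(J_\pm\). Fix a Legendrian isotopy from \(L_-\) to \(L_+\), and use it to identify fundamental groups. For a generic almost complex structure equal to \(J_\pm\) at the two ends, the count of rigid disks on a trace with one positive puncture is a morphism \(\Phi:\cA(L_+)\to\cA(L_-)\). It is a homotopy equivalence, and its homotopy class does not depend on the trace or on the interpolating almost complex structure.
\end{thm}

\begin{rem}
The references show that the homotopy class of a cobordism map is unchanged by compactly supported deformations, that concatenation corresponds to composition, and that a trivial cylinder gives the identity. A homotopy inverse of \(\Phi\) therefore comes from the reversed isotopy. They use simpler coefficients than \(R\). But all the maps and homotopies are counts of disks (perturbed as in \cite{Ekh} in the case of homotopies), and the classes of boundary arcs are constant in families and concatenate under gluing. So these classes can be recorded with no change to the proofs. The same convention is applied to the invariance theorem of \cite{EES} in \cite[Remark 2.3]{Liu1}.
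\end{rem}

\subsection{Quantum flow trees}

Identify a neighborhood of a Legendrian \(N\) with a fibrewise convex neighborhood of the zero section of \(J^1N\), preserving contact forms. The \emph{graph} of a small function on \(N\) is the image of its \(1\)-jet.

Let \(N^1=N\), and let \(N^2\) be the graph of a small positive Morse function \(h\). Each chord \(b\) of \(N\) gives four \emph{long} chords \(b_{ij}\), from \(N^i\) to \(N^j\). The remaining chords are \emph{short}. They go from \(N^1\) to \(N^2\) and are the critical points \(p\) of \(h\), with \(|p|=\ind(p)-1\). A chord is \emph{mixed} if its ends lie on different copies. We use the same basepoints and endpoint paths on both copies.

\begin{thm}[{\cite[Theorem 3.6]{EESa}; see also \cite{DR2}, \cite[Section 3.3.3]{EL}}]\label{twocopy}
After a small perturbation of \(N\), there are an arbitrarily small \(h\), a generic metric on \(N\), and a regular \(J\) for \(N^1\cup N^2\), with the following properties.
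\begin{enumerate}
\item The bijection \(b_{11}\leftrightarrow b_{22}\) identifies \(\cA(N^1)\) with \(\cA(N^2)\).
\item Rigid disks with positive puncture at a short chord correspond to rigid negative gradient lines of \(h\). A line from \(p\) to \(p'\) contributes a word \(\gamma p'\gamma^{-1}\) to \(\partial p\), where \(\gamma\) is the loop it determines.
\item Rigid disks with positive puncture at \(b_{12}\), whose only mixed negative puncture is a short chord \(p\), correspond to rigid pairs \((u,\Delta)\). Here \(u\) is a disk on \(N\) with positive puncture at \(b\), possibly the trivial strip, and \(\Delta\) is a negative gradient line from the boundary of \(u\) to \(p\). The boundary of the disk follows that of \(u\), with a detour along \(\Delta\) and back, during which it passes from \(N^1\) to \(N^2\).
\end{enumerate}
\end{thm}

\begin{cor}\label{minima}
Exactly two disks contribute to \(\partial b_{12}\) a word whose only mixed chord is a local minimum of \(h\). Their words are
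\[
\gamma\,y\,\gamma^{-1}\,b_{22}\qquad\text{and}\qquad b_{11}\,\gamma'\,y'\,\gamma'^{-1},
\]
where \(y\) and \(y'\) are the minima to which the initial and final points of \(b\) flow, and \(\gamma,\gamma'\) are the loops determined by these flow lines.
\end{cor}

\begin{proof}
The points that flow to a given minimum form an open set. So the starting point of \(\Delta\) can slide along the boundary of \(u\), and the pair is not rigid, unless \(u\) is the trivial strip. In that case \(\Delta\) starts at one of the two endpoints of \(b\), each of which flows to a minimum by genericity.
\end{proof}

\subsection{\(A_\infty\)-categories and augmented DGAs}

An \emph{augmentation} \(\epsilon\) of \(\cA(L)\) consists of a character \(\pi_1(L_a)\to k^\times\) for each component and a scalar for each chord of degree \(0\), such that \(\epsilon\partial=0\). Here \(\epsilon\) vanishes on the other chords, and its value on a word is the product of its values on the letters.

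A \emph{levelled link} is a finite or infinite sequence \(L=(L^1,L^2,\dots)\) of disjoint Legendrians, called levels, together with one \(J\), such that every finite union of levels is chord generic and \(J\) is regular for it. An \emph{isotopy} of levelled links is a Legendrian isotopy of each level, during which the levels stay disjoint. It imposes no condition on \(J\).

We attach an \(A_\infty\)-category \(\cB=\cB(L)\) to a levelled link, with composition written from left to right. An object \(X\) is a pair \((i,\epsilon)\), where \(\epsilon\) is an augmentation of \(\cA(L^i)\). We write \(\lev X=i\). For a word \(u\), put \(X(u)=\epsilon(u)\) if \(u\) stays in \(L^i\), and \(X(u)=0\) otherwise. The space \(\cB(X,Y)\) has the following basis:
\begin{itemize}
\item an element \(q^\vee\) of degree \(|q|+1\), for each chord \(q\) from the level of \(X\) to that of \(Y\);
\item if the two levels coincide, an element \(e_a\) of degree \(0\), for each component \(L_a\) of that level on which \(X\) and \(Y\) have the same character.
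\end{itemize}
We write \(x(q)\) for the coefficient of \(q^\vee\) in \(x\).

For linear combinations \(x_s\in\cB(X_{s-1},X_s)\) of chords, and a word \(u\), set
\[
\langle x_1,\dots,x_d\rangle(u)=\sum_{u=u_0q_1u_1\cdots q_du_d}X_0(u_0)\,x_1(q_1)\,X_1(u_1)\cdots x_d(q_d)\,X_d(u_d).
\]
Then \(m_d(x_1,\dots,x_d)\) is the linear combination of chords given by
\[
m_d(x_1,\dots,x_d)(q)=\langle x_1,\dots,x_d\rangle(\partial q),
\]
computed in any finite union of levels containing those involved. We abbreviate \(m_2(x,y)\) to \(x\cdot y\).

The \(e_a\) are orthogonal idempotents: \(e_a\cdot q^\vee\) is \(q^\vee\) if \(q\) starts on \(L_a\), and \(q^\vee\cdot e_a\) is \(q^\vee\) if \(q\) ends on \(L_a\); otherwise these products vanish. For \(d\geq3\), \(m_d\) vanishes if one of its inputs is some \(e_a\). Finally, for \(e_a\in\cB(X,Y)\), the element \(m_1e_a\) is the linear combination of chords determined by
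\begin{equation}\label{unit differential}
\langle m_1e_a\rangle(u)=[u\text{ starts on }L_a]\,Y(u)+[u\text{ ends on }L_a]\,X(u),
\end{equation}
where a bracket is \(1\) if its condition holds and \(0\) if not. This formula is the definition when \(u\) is a chord. It follows for all words because the sum on the left telescopes.

This is a standard construction. The identity \(\partial^2=0\) defines a curved \(A_\infty\)-category whose objects are components equipped with characters, and whose morphisms are spanned by chords. Adjoin strict units \(e_a\) to it. Then \(\cB\) is the category of twisted complexes obtained by summing the components of one level and twisting by \(\sum\epsilon(q)q^\vee\). In particular \(\cB\) satisfies the \(A_\infty\)-relations, and \(1=\sum_ae_a\) is a strict unit. In the same way, for finite levelled links, a morphism \(\Phi:\cA(L_+)\to\cA(L_-)\) gives a strictly unital functor \(\Phi^*:\cB(L_-)\to\cB(L_+)\), with
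\[
X\mapsto X\Phi,\qquad e_a\mapsto e_a,\qquad \Phi^*_d(x_1,\dots,x_d)(q)=\langle x_1,\dots,x_d\rangle(\Phi q).
\]
We write \(H^*(X,Y)\) for the cohomology of \(\cB(X,Y)\).

\subsection{Localisation}

For a set \(T\) of degree \(0\) cohomology classes in an \(A_\infty\)-category \(\cO\), let \(\cO[T^{-1}]\) be the localisation of \cite[Section 3.1.3]{GPS}. It has the same objects as \(\cO\), and the elements of \(T\) become invertible in it. A functor \(\cO\to\cO'\) taking \(T\) into \(T'\) induces a functor \(\cO[T^{-1}]\to\cO'[T'^{-1}]\). The following is a special case of \cite[Lemma 3.16]{GPS}, applied to the opposite category.

\begin{lem}\label{colimit}
Let \(Y_0\to Y_1\to\cdots\) be a sequence of elements of \(T\). Suppose that, for each \(t:X\to X'\) in \(T\), composition with \(t\) is a bijection \(H^*\cO(X',Y_n)\to H^*\cO(X,Y_n)\) for all large \(n\). Then, for every \(X\), the localisation functor induces an isomorphism
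\[
\varinjlim_n H^*\cO(X,Y_n)\cong H^*\cO[T^{-1}](X,Y_0).
\]
\end{lem}

\section{Construction and invariance of the augmentation category}\label{invariance}

\subsection{An auxiliary category}

We first show that \(\cB(L)\) is an invariant of the levelled link \(L\). No parallel copies are involved at this stage.

\begin{defn}
A \emph{level equivalence} \(F:\cB(L)\to\cB(L')\) is a strictly unital, cohomologically fully faithful \(A_\infty\)-functor which preserves levels, such that every object of \(H^0\cB(L')\) is isomorphic to the image of an object of the same level.
\end{defn}

\begin{lem}\label{triangular}
Let \(X\) and \(Y\) have the same level. Let \(x=\sum c_ae_a+\bar x\in\cB(X,Y)\) be a cocycle of degree \(0\), where \(\bar x\) is a linear combination of chords. If \(c_a\neq0\) for every component of the level, then \(x\) is an isomorphism in \(H^0\cB\).
\end{lem}

\begin{proof}
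Since \(X\) and \(Y\) have the same characters, \(\cB(Y,Z)\) and \(\cB(X,Z)\) have the same finite basis for every \(Z\). Order it by length, giving the \(e_a\) length zero. Composition with \(\sum c_ae_a\) is diagonal and invertible, and composition with \(\bar x\) strictly increases length. So composition with \(x\) is an isomorphism of complexes for every \(Z\), and Yoneda's lemma applies.
\end{proof}

\begin{lem}\label{homotopy lemma}
For finite levelled links, a homotopy equivalence \(\Phi\) induces a level equivalence \(\Phi^*\).
\end{lem}

\begin{proof}
On cohomology categories, \(\Phi\mapsto\Phi^*\) respects composition, and all these functors preserve levels. So it suffices to show that a homotopy \(K\) from \(\Phi\) to \(\Psi\) gives a natural isomorphism \(H^*\Phi^*\cong H^*\Psi^*\). Define
\[
\tau_X=\sum_ae_a+\kappa_X\in\cB(X\Phi,X\Psi),\qquad \kappa_X(q)=X(Kq).
\]
Applying \(X\) to the identity \(\Phi q+\Psi q=\partial Kq+K\partial q\) gives \(m_1\tau_X=0\). By Lemma \ref{triangular}, \(\tau_X\) is an isomorphism.

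For a linear combination of chords \(x\in\cB(X,Y)\), put \((Px)(q)=\langle x\rangle(Kq)\), and put \(Pe_a=0\). Naturality follows from the formula
\[
\Phi^*_1x\cdot\tau_Y+\tau_X\cdot\Psi^*_1x=m_1Px+Pm_1x.
\]
For \(x=e_a\), this is \eqref{unit differential} with \(u=Kq\). For a linear combination of chords \(x\), apply \(\langle x\rangle\) to the same identity as before. Its left side gives \(\Phi^*_1x+\Psi^*_1x\), and \(\partial Kq\) gives \(Pm_1x\). The term \(K\partial q\) is a sum of products \(\Phi(u)K(q')\Psi(v)\). It gives \(\Phi^*_1x\cdot\kappa_Y+m_1Px+\kappa_X\cdot\Psi^*_1x\), according to which of the three factors contains the chord evaluated by \(x\).
\end{proof}

\begin{prop}\label{B invariance}
If \(L\) and \(L'\) are isotopic levelled links, finite or infinite, then there is a level equivalence \(\cB(L)\to\cB(L')\).
\end{prop}

\begin{proof}
Let \(\cA_n\) and \(\cA'_n\) be the DGAs of the first \(n\) levels. Theorem \ref{cobordism} gives homotopy equivalences \(\Phi_n:\cA'_n\to\cA_n\), and Lemma \ref{homotopy lemma} settles the finite case.

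Deleting the last level from a trace leaves a trace of the remaining levels. Hence the map \(\cA'_n\to\cA_n\) induced by \(\Phi_{n+1}\) on quotients is homotopic to \(\Phi_n\). We change \(\Phi_2,\Phi_3,\dots\) in turn, within their homotopy classes, so that \(\Phi_{n+1}\) induces exactly \(\Phi_n\). The functors \(\Phi_n^*\) then extend one another, and their union is a level equivalence.

The change is made by the usual lifting of homotopies. Suppose that \(\Phi:\cA'_{n+1}\to\cA_{n+1}\) induces \(\bar\Phi\), and that \(\bar K\) is a homotopy from \(\bar\Phi\) to \(\bar\Psi\); a homotopy in the other direction is treated symmetrically. Set \(Kq=\bar Kq\), read in \(\cA_{n+1}\), for the chords of the first \(n\) levels, and \(Kq=0\) for the others. By induction on the length of \(q\), define
\[
\Psi q=\Phi q+\partial Kq+K\partial q,
\]
extending \(\Psi\) multiplicatively and \(K\) by the first rule in \eqref{homotopy}. If \(\Psi\) commutes with \(\partial\) on the chords shorter than \(q\), then \(\Phi+\Psi=\partial K+K\partial\) on all words in those chords, because both sides obey that rule. Hence \(\Psi\partial q=\Phi\partial q+\partial K\partial q=\partial\Psi q\). So \(\Psi\) is a morphism homotopic to \(\Phi\), and by the same induction it induces \(\bar\Psi\).
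\end{proof}

\subsection{The augmentation category}

We now recall the construction of \cite{Liu1}. Choose a small standard neighborhood \(U\) of \(\Lambda\), generic small functions \(f_1<f_2<\cdots\) on \(\Lambda\), and an almost complex structure \(J\), so that the graphs \(\Lambda^i\subset U\) of the \(f_i\) form a levelled link. Each \(\Lambda^i\) inherits its grading from \(\Lambda\). Let \(\cB\) be the category of this link. The \emph{pre-augmentation category} \(\cO\subset\cB\) has the same objects, and
\[
\cO(X,Y)=
\begin{cases}
\cB(X,Y)&\text{if }\lev X<\lev Y,\\
k\cdot1&\text{if }X=Y,\\
0&\text{otherwise.}
\end{cases}
\]

In \cite{Liu1}, the choices are made so that every \(\cA(\Lambda^i)\) is identified with \(\cA(\Lambda)\), and the disks on \(\Lambda^i\cup\Lambda^{i+1}\) are described by flow lines as in Theorem \ref{twocopy}. The sum of the local minima of \(f_{i+1}-f_i\) is then a cocycle of degree \(0\) in \(\cO((i,\epsilon),(i+1,\epsilon))\); the calculation is repeated in the proof of Lemma \ref{model}. Let \(W\) be the set of classes of these cocycles.

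\begin{defn}[{\cite[Definition 3.11]{Liu1}}]
The \emph{augmentation category} is \(\Aug_+(V,\Lambda)=\cO[W^{-1}]\).
\end{defn}

We need only the following three features of these choices.
\begin{enumerate}
\item[(W1)] Every object is the source of an element of \(W\), whose target lies one level higher.
\item[(W2)] An element of \(W\) from level \(i\) to level \(i+1\) is represented by a cocycle \(w\) with \(w(y_a)\neq0\) for every component \(\Lambda_a\), where \(y_a\) is an absolute minimum of \(f_{i+1}-f_i\) on \(\Lambda_a\).
\item[(W3)] The chords of \(\Lambda^i\cup\Lambda^{i+1}\) contained in \(U\), which are the critical points of \(f_{i+1}-f_i\), are shorter than all its other chords.
\end{enumerate}
The last one holds because \(U\) is small.

\begin{defn}
Let \(\lev X<\lev Y\). A class \(u\in H^0(X,Y)\) is \emph{stable} if
\[
u\cdot{}:H^*(Y,Z)\to H^*(X,Z)
\]
is bijective whenever \(\lev Z>\lev Y\). We write \(S\) for the set of stable classes.
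\end{defn}

The next lemma is the only place in the invariance proof where disks are counted.

\begin{lem}\label{model}
Let \(i<j<l\). For every object \(X\) of level \(i\), there are an object \(X^+\) of level \(j\) and a class \(g\in H^0(X,X^+)\) such that:
\begin{enumerate}
\item \(g\cdot{}:H^*(X^+,Z)\to H^*(X,Z)\) is bijective for all \(Z\) of level \(l\);
\item \(g\cdot{}:H^0(X^+,Z)\to H^0(X,Z)\) is surjective for all \(Z\) of level \(j\).
\end{enumerate}
\end{lem}

\begin{proof}
The assertion concerns the cohomology category of \((\Lambda^i,\Lambda^j,\Lambda^l)\), and it is invariant under level equivalence. By Proposition \ref{B invariance}, we may replace this link by any isotopic one, with any regular \(J\). Apply Theorem \ref{twocopy} to \(N=\Lambda^i\cup\Lambda^l\). As the new levels \(i,j,l\), take the copy of \(\Lambda^i\) in \(N^1\), the copy of \(\Lambda^i\) in \(N^2\), and the copy of \(\Lambda^l\) in \(N^2\). These are the graphs of three functions on \(\Lambda\) in increasing order, so linear interpolation isotopes them to the original link.

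Let \(X^+\) be the augmentation corresponding to \(X\) under Theorem \ref{twocopy}(1). Let \(g_a\) be the sum of the \(y^\vee\) over the local minima \(y\) of \(h\) on the component \(\Lambda^i_a\), and put \(g=\sum_ag_a\). For any loop \(\gamma\) we have \(X(\gamma)X^+(\gamma^{-1})=1\). So \(m_1g\) vanishes on short chords, since two gradient lines leave each critical point of index \(1\). By Corollary \ref{minima}, its value on \(b_{12}\) is \(X^+(b_{22})+X(b_{11})=0\). Thus \(g\) is a cocycle.

Let \(Z\) have level \(j\) or \(l\). By Corollary \ref{minima} and the definition of \(e_a\), the chain map \(g\cdot{}:\cB(X^+,Z)\to\cB(X,Z)\) is given by
\[
g\cdot b_{22}^\vee=b_{12}^\vee,\qquad g\cdot e_a=g_a.
\]
If \(Z\) has level \(l\), there are no short chords and no \(e_a\), so this is a bijection of bases. This proves (1).

If \(Z\) has level \(j\), the map is injective. Let \(v\in\cB(X,Z)\) be a cocycle of degree \(0\). By Theorem \ref{twocopy}(2), its short part is a degree \(0\) Morse cocycle of \(h\), with coefficients in the rank one local system given by the ratio of the characters of \(X\) and \(Z\). On \(\Lambda^i_a\) it is therefore a multiple of \(g_a\) if the characters agree there, and zero if they do not. Hence \(v=g\cdot x\) for some \(x\), and \(x\) is a cocycle by injectivity. This proves (2).
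\end{proof}

\begin{prop}\label{W stable}
Every element of \(W\) is stable.
\end{prop}

\begin{proof}
Let \(w\in\cB(X,Y)\) be a cocycle as in (W2), from level \(i\) to level \(i+1\), and let \(l>i+1\). Apply Lemma \ref{model} to the levels \(i,i+1,l\), and choose a cocycle representing \(g\). By part (2), \(w\) is cohomologous to \(g\cdot x\) for some cocycle
\[
x=\sum_ac_ae_a+\bar x\in\cB(X^+,Y).
\]
Here \(\bar x\) is a linear combination of chords, and \(c_a=0\) if \(e_a\) does not belong to \(\cB(X^+,Y)\).

We claim that \(\partial y_a=0\) in \(\cA(\Lambda^i\cup\Lambda^{i+1})\). By (W3), a word in \(\partial y_a\) can contain only critical points of \(f_{i+1}-f_i\). It goes from \(\Lambda^i_a\) to \(\Lambda^{i+1}_a\), so it contains exactly one, lying on \(\Lambda_a\). But none of these is shorter than \(y_a\).

It follows that \(y_a^\vee\) has coefficient zero in \(g\cdot\bar x\) and in every coboundary. Therefore
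\[
0\neq w(y_a)=(g\cdot x)(y_a)=c_a\,g(y_a).
\]
So every \(c_a\) is nonzero, and \(x\) is an isomorphism by Lemma \ref{triangular}. By part (1) of Lemma \ref{model}, composition with \([w]=[g]\cdot[x]\) is a bijection \(H^*(Y,Z)\to H^*(X,Z)\) for every \(Z\) of level \(l\).
\end{proof}

Now make a second set of choices, for a Legendrian \(\Lambda'\), and denote the results by \(\cB'\), \(\cO'\), \(W'\) and \(S'\).

\begin{prop}\label{localisation}
A level equivalence \(F:\cB\to\cB'\) induces an \(A_\infty\)-equivalence \(\cO[W^{-1}]\to\cO'[S'^{-1}]\).
\end{prop}

\begin{proof}
Since \(F\) is strictly unital and preserves levels, it restricts to a functor \(\cO\to\cO'\). A level equivalence takes stable classes to stable classes, so \(F(W)\subset S'\) by Proposition \ref{W stable}. We obtain a functor between the localisations.

Given \(Y\), use (W1) to choose a sequence \(Y=Y_0\to Y_1\to\cdots\) in \(W\). Its levels tend to infinity, and \(W\) and \(S'\) consist of stable classes. So Lemma \ref{colimit} applies both to \((Y_n)\) in \(\cO\) and to \((FY_n)\) in \(\cO'\). It identifies the map on morphisms from \(X\) to \(Y\) with
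\[
\varinjlim_nH^*(X,Y_n)\to\varinjlim_nH^*(FX,FY_n),
\]
which is bijective because \(F\) is cohomologically fully faithful.

Given an object \(Z\) of \(\cO'\), choose an isomorphism \(x:Z\to FX\) in \(H^0\cB'\) with \(\lev X=\lev Z\), and an element \(w:X\to Y\) of \(W\). Then \(x\cdot F(w):Z\to FY\) is stable, so \(Z\cong FY\) in \(H^0\cO'[S'^{-1}]\).
\end{proof}

\begin{thm}\label{main}
Let \(\Lambda\) and \(\Lambda'\) be Legendrian isotopic. For any choices \((U,f_i,J)\) and \((U',f'_i,J')\) as above, the categories \(\cO[W^{-1}]\) and \(\cO'[W'^{-1}]\) are \(A_\infty\)-equivalent.
\end{thm}

\begin{proof}
Let \(\Lambda_s\) be an isotopy from \(\Lambda\) to \(\Lambda'\). By compactness, there is \(\delta>0\) smaller than the length of every chord of every \(\Lambda_s\), and so small that the graphs of the constants in \([0,\delta]\) lie in \(U\) and in \(U'\). Choose constants \(0<\delta_1<\delta_2<\cdots<\delta\). Linear interpolation from \(f_i\) to \(\delta_i\) moves \(\Lambda^i\) to the translate of \(\Lambda\) by \(\delta_i\) in the \(z\) direction. Follow this by the same translate of \(\Lambda_s\), and then interpolate from \(\delta_i\) to \(f'_i\). The levels stay disjoint throughout, so the two levelled links are isotopic.

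Proposition \ref{B invariance} now gives a level equivalence \(\cB\to\cB'\). Applying Proposition \ref{localisation} to it, and to the identity of \(\cB'\), gives equivalences
\[
\cO[W^{-1}]\xrightarrow{\ \simeq\ }\cO'[S'^{-1}]\xleftarrow{\ \simeq\ }\cO'[W'^{-1}].\qedhere
\]
\end{proof}

\end{document}
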